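\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\title{Finite group actions and PAC structures via codes of orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\supp}{supp}
\newcommand{\FC}{\mathfrak{C}}
\newcommand{\Zz}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hoffmann and Kowalski which characterizes existentially closed actions of a finite group on substructures of a stable structure by PAC properties of the invariants. Taking the code of an orbit replaces the Galois correspondence, primitive elements and the theory of regular extensions. We deduce their criterion for the existence of a model companion, without assuming uniform coding. The original proof of that criterion uses a non-algebraic stationary type. We show that such a type need not exist, and that the criterion can fail when it does not.
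\end{abstract}

\maketitle

\section{Introduction}

This note concerns the link between existentially closed actions of finite groups and \emph{pseudo algebraically closed} (PAC) structures. PAC fields go back to Ax \cite{Ax}. The notion was carried over to strongly minimal theories by Hrushovski \cite{Hr} and to stable theories by Pillay and Polkowska \cite{PP}; we use the variant from Hoffmann's paper \cite{Ho}. Existentially closed actions of finite groups on fields were described by Sj\"ogren \cite{Sj} and, independently, by Hoffmann and Kowalski \cite{HKf}. Differential fields were treated by Hoffmann and Le\'on S\'anchez \cite{HS}.

The general result is due to Hoffmann and Kowalski \cite[Theorem 3.13]{HK}. Fix a finite group $G$ and a complete stable theory $T$, possibly many-sorted. Suppose that $T$ eliminates quantifiers and codes finite sets, and that every type over an algebraically closed set is stationary.

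\begin{customthm}{\ref{thm:main}}
For a faithful action of $G$ on a definably closed $K\models T_\forall$, the following conditions are equivalent:
\begin{enumerate}
\item the action is existentially closed;
\item $K^G$ is $K$-strongly PAC;
\item $K^G$ is PAC and algebraically $K$-strongly PAC;
\item $K^G$ is PAC and the pair $(K^G,K)$ is $G$-closed.
\end{enumerate}
\end{customthm}

The only earlier proof known to us is the one in \cite{HK}. Its main step expresses a tuple from an extension $K'$ through a generator of $K$ and invariants of $K'$. This uses the Galois correspondence, a primitive element theorem from \cite{DHL} and results on regular extensions from \cite{Ho}. The generator is then quantified out to obtain a formula over $K^G$, and is afterwards restored by an automorphism.

Two observations make these steps unnecessary. First, if $b\in K$ has trivial stabilizer and $a\in K'$, then the orbit of $(b,a)$ is the graph of a function. Its code $c$ is fixed by $G$, and $a=f(b,c)$ for a $\emptyset$-definable function $f$. Second, condition (2) makes the type of $c$ \emph{over $K$} finitely satisfiable in $K^G$. So $c$ can be moved into $K^G$ while $b$ stays in place. The resulting proof needs only the definition of a code and the fact that types over $\acl(A)$ do not fork over $A$.

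The second main result of \cite{HK}, Theorem 3.23 there, is a criterion for the existence of a model companion. We obtain it in the following form.

\begin{customthm}{\ref{thm:mc}}
Suppose that PAC is a first order property in $T$.
\begin{enumerate}
\item For each tuple of variables $v$, the existentially closed actions of $G$ which have a $v$-tuple with trivial stabilizer form an elementary class.
\item If $T$ has a non-algebraic stationary type over $\emptyset$, then the theory of actions of $G$ on models of $T_\forall$ has a model companion.
\end{enumerate}
\end{customthm}

This differs from \cite[Theorem 3.23]{HK} in two ways. We do not need the uniform coding assumption (FS$+$) made there. On the other hand, the type in (2) is a hypothesis for us, whereas \cite[Fact 2.13]{HK} quotes its existence as a general fact. \emph{This hypothesis cannot be deleted.} In Section \ref{sec:example} we give a many-sorted theory which satisfies all the stated assumptions of \cite[Theorem 3.23]{HK}, but for which both that fact and that theorem fail. The hypothesis does hold in all the theories of fields to which \cite{HK} applies the criterion, and for compact complex manifolds.

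Several ingredients are borrowed. Coding orbits is the basic device of Poizat's Galois theory \cite{Po} (see the proof of \cite[Theorem 12]{MT}), and for fields the formula $a=f(b,c)$ is classical Galois descent (compare \cite[Section 2]{HKf}). The implications (1)$\Rightarrow$(4)$\Rightarrow$(3) and the use of invariant types essentially follow \cite{HK}, and (3)$\Rightarrow$(2) is a direct form of the regularity argument of \cite[Lemma 3.9]{HK}. The proof of Lemma \ref{lem:free} and the shape of the axioms in Theorem \ref{thm:mc} also come from \cite{HK}.

Section 2 fixes the terminology, and Section 3 contains the complete proofs of both theorems. Section 4 discusses the additional hypothesis and is not used in those proofs.

\section{Preliminaries}

\subsection{Set-up}
We work in a monster model $\FC$ of a complete $L$-theory $T$. Parameter sets are small and tuples are finite. For a tuple $a$, we write $a\in A$ if its entries lie in $A$. Definable functions may be partial, and a formula involving their values asserts that these values are defined. As in \cite{HK}, each statement is prefixed by the assumptions it uses, taken from this list.
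\begin{enumerate}
\item[(QE)] $T$ eliminates quantifiers.
\item[(FS)] Every finite set $X$ of tuples of the same sort has a \emph{code}: a tuple $c$ which is fixed by exactly those automorphisms of $\FC$ that preserve $X$. Thus $X$ is $A$-definable if and only if $c\in\dcl(A)$.
\item[(ST$+$)] $T$ is stable, and each type over an algebraically closed set is stationary.
\item[(NA)] There is a non-algebraic stationary type over $\emptyset$.
\end{enumerate}

We use basic stability theory as in \cite{TZ}. No type over $\acl(A)$ forks over $A$. Hence, under (ST$+$), a type over $A$ is stationary exactly when it has a single extension to $\acl(A)$. In any theory we have
\begin{equation}\tag{$\dagger$}\label{sym}
\tp(c/A)\vdash\tp(c/Ad)\quad\iff\quad\tp(d/A)\vdash\tp(d/Ac),
\end{equation}
since both sides say that $\tp(c/A)$ and $\tp(d/A)$ determine $\tp(cd/A)$.

\subsection{Notions of PAC structure}
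The following notions are those of \cite[Section 2.2]{HK}.

\begin{definition}
Let $T$ be stable and let $F=\dcl(F)\subseteq K\subseteq\FC$.
\begin{enumerate}
\item $F$ is \emph{PAC} if all stationary types over $F$ are finitely satisfiable in $F$.
\item $F$ is \emph{$K$-strongly PAC} if all types over $F$ with exactly one non-forking extension to $K$ are finitely satisfiable in $F$.
\item $F$ is \emph{algebraically $K$-strongly PAC} if the condition in (2) holds for algebraic types.
\end{enumerate}
PAC is a \emph{first order property} in $T$ if some set of $L$-sentences holds in precisely those substructures of $\FC$ which are PAC.
\end{definition}

\section{Finite group actions}

Fix a finite group $G$. A \emph{$G$-structure} is a model $K$ of $T_\forall$ with an action of $G$ by automorphisms, in the language $L_G$ which has function symbols for the elements of $G$. The words \emph{extension} and \emph{existentially closed} refer to the class of $G$-structures. We write $K^G$ for the set of fixed points, and call a tuple \emph{free} if its stabilizer is trivial. As $G$ is finite, an action is faithful if and only if it has a free tuple.

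By (QE) we may place $K$, and any given extension of it, inside $\FC$. Each $g\in G$ is then an elementary map, so it extends to an automorphism of $\FC$. An action on a set $A$ by elementary maps extends uniquely to $\dcl(A)$, where it commutes with all $\emptyset$-definable functions. In particular, $K^G$ is definably closed whenever $K$ is.

\subsection{Codes of orbits}
In this subsection and the next, $K=\dcl(K)$ is a $G$-structure and $F:=K^G$.

\begin{lemma}\label{lem:orbit}
\textup{(QE, FS)} For a tuple $a\in K$, any code of the orbit $Ga$ lies in $F$. Hence $Ga$ is $F$-definable and $K\subseteq\acl(F)$.
\end{lemma}

\begin{proof}
The code lies in $\dcl(K)=K$. It is fixed by each $g\in G$, because an automorphism extending $g$ preserves $Ga$.
\end{proof}

Call a tuple $c\in\FC$ \emph{fixable} if the action extends to $\dcl(Kc)$ so that $c$ is fixed. For example, every fixed tuple of an extension of $K$ is fixable.

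\begin{lemma}\label{lem:fixable}
\textup{(QE, FS)} A tuple $c$ is fixable if and only if $\tp(c/F)\vdash\tp(c/K)$.
\end{lemma}

\begin{proof}
Being fixable means that all the maps $g\cup\id_c$ are elementary, that is, that $q:=\tp(c/K)$ is $G$-invariant. This certainly holds if $q$ is the only extension of $\tp(c/F)$. Conversely, let $q$ be $G$-invariant and $\varphi(x,a)\in q$. Then $\bigwedge_{a'\in Ga}\varphi(x,a')$ belongs to $q$, implies $\varphi(x,a)$, and is equivalent to a formula over $F$ by Lemma \ref{lem:orbit}.
\end{proof}

Since $K\subseteq\acl(F)$, no type over $K$ forks over $F$. So the two relative PAC properties read as follows.
\begin{itemize}
\item $F$ is $K$-strongly PAC if and only if $\tp(c/K)$ is finitely satisfiable in $F$ for every fixable $c$.
\item $F$ is algebraically $K$-strongly PAC if and only if every fixable $c\in\acl(F)$ lies in $F$.
\end{itemize}

\subsection{Existentially closed actions}

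\begin{definition}[{\cite[Definition 3.10]{HK}}]
The pair $(F,K)$ is \emph{$G$-closed} if $K$ is a Galois extension of $F$ with group $G$, and the action extends to no larger substructure of $\acl(K)$.
\end{definition}

\begin{remark}
(QE, FS) For a faithful action, the first clause says that the restrictions to $K$ of the elements of $\aut(\FC/F)$ are exactly the elements of $G$, and this is automatic. Indeed, let $b\in K$ be free, $\tau\in\aut(\FC/F)$ and $a\in K$. By Lemma \ref{lem:orbit} we have $\tau(b,a)=(gb,ga)$ for some $g\in G$. As $b$ is free, $g$ does not depend on $a$.
\end{remark}

\begin{theorem}\label{thm:main}
\textup{(QE, FS, ST$+$)} Let $K=\dcl(K)$ be a $G$-structure with a faithful action, and let $F=K^G$. The following conditions are equivalent:
\begin{enumerate}
\item $K$ is existentially closed;
\item $F$ is $K$-strongly PAC;
\item $F$ is PAC and algebraically $K$-strongly PAC;
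\item $F$ is PAC and the pair $(F,K)$ is $G$-closed.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(4). Suppose that $a\in\acl(K)$ lies in an extension of $K$. A quantifier-free formula isolating $\tp(a/K)$ then has a solution in $K$, so $a\in K$. Thus $(F,K)$ is $G$-closed. If $\tp(c/F)$ is stationary, then $c$ is fixable by Lemma \ref{lem:fixable}. So for each quantifier-free $\varphi\in\tp(c/F)$, the formula $\varphi(x)\wedge\bigwedge_{g}gx=x$ has a solution in an extension of $K$, and hence in $K$. Thus $F$ is PAC.

\smallskip
(4)$\Rightarrow$(3). If $c\in\acl(F)$ is fixable, the action extends to $\dcl(Kc)\subseteq\acl(K)$ with $c$ fixed. By (4) we have $\dcl(Kc)=K$, so $c\in F$.

\smallskip
(3)$\Rightarrow$(2). Let $c$ be fixable and $d\in\acl(F)$. Let $e$ be a code of the finite set of conjugates of $d$ over $Fc$. Then $e\in\acl(F)$, and $e$ is fixable because $e\in\dcl(Fc)$. By (3) we get $e\in F$, which means that $\tp(d/F)\vdash\tp(d/Fc)$. Since $d$ was arbitrary, \eqref{sym} shows that $\tp(c/F)$ has a single extension to $\acl(F)$. So $\tp(c/F)$ is stationary, and hence finitely satisfiable in $F$. It implies $\tp(c/K)$, which is therefore finitely satisfiable in $F$ as well.

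\smallskip
(2)$\Rightarrow$(1). Since $G$ acts by automorphisms, any quantifier-free $L_G(K)$-formula can be written as $\varphi\big((gx)_{g\in G}\big)$ with $\varphi$ a quantifier-free $L(K)$-formula. Suppose that it has a solution $a$ in an extension $K'$, which we may take to be definably closed. Choose a free tuple $b\in K$, and let $c$ be a code of the orbit
\[
\{(gb,ga)\mid g\in G\}.
\]
By Lemma \ref{lem:orbit} applied to $K'$, we have $c\in(K')^G$. As $b$ is free, this orbit is the graph of a function sending $b$ to $a$. So $a=f(b,c)$ for some $\emptyset$-definable function $f$. It follows that $ga=f(gb,c)$ for all $g\in G$, and therefore
\[
\varphi\big((f(gb,z))_{g\in G}\big)\in\tp(c/K).
\]
Since $c$ is fixable, (2) gives a solution $c'\in F$ of this formula. Put $a':=f(b,c')\in K$. Then $ga'=f(gb,c')$ for all $g\in G$, so $\varphi\big((ga')_{g\in G}\big)$ holds.
\end{proof}

\subsection{The model companion}
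Compactness supplies all the uniformity of coding that we need.

\begin{lemma}\label{lem:uniform}
\textup{(FS)} For each tuple of variables $x$ and each $n\geqslant 1$, there are $L$-formulas $\theta_1(x,z_1),\dots,\theta_r(x,z_r)$ with the following property. For any $A$, every non-empty $A$-definable set of at most $n$ $x$-tuples equals $\theta_j(\FC,c)$ for some $j$ and some $c\in\dcl(A)$.
\end{lemma}

\begin{proof}
Let $X=\{a_1,\dots,a_n\}$ have code $c$, and write $X=\theta(\FC,c)$. No other realization of $\tp(c)$ defines $X$ through $\theta$. So, after adding to $\theta$ a conjunct from $\tp(c)$, there is exactly one $z$ with $X=\theta(\FC,z)$. For a given $\theta$, this is a first order condition on $a_1,\dots,a_n$. By compactness, finitely many formulas $\theta$ serve for all $X$. Being unique, the parameter $z$ is definable over any set over which $X$ is definable.
\end{proof}

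\begin{lemma}\label{lem:free}
\textup{(QE, ST$+$)} Let $K$ be an existentially closed $G$-structure, and let $p(v)$ be a non-algebraic stationary type over some $A\subseteq K^G$. Then $K$ has a free $v$-tuple.
\end{lemma}

\begin{proof}
Take an $A$-independent family $(a_h)_{h\in G}$ of realizations of $p$ which is independent from $K$ over $A$. By stationarity, all such families have the same type over $K$. If $\tau\in\aut(\FC)$ extends $g\in G$, then $(\tau a_h)_h$ and $(a_{gh})_h$ are two such families. So the rule $ga_h:=a_{gh}$ extends the action on $K$ to an action by elementary maps. The tuples $a_h$ are distinct, hence free. Being free is a quantifier-free condition, so $K$ has a free $v$-tuple too.
\end{proof}

\begin{theorem}\label{thm:mc}
\textup{(QE, FS, ST$+$)} Suppose that PAC is a first order property in $T$.
\begin{enumerate}
\item For each tuple of variables $v$, the existentially closed $G$-structures with a free $v$-tuple form an elementary class.
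\item If \textup{(NA)} holds, then the theory of $G$-structures has a model companion.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Consider these conditions on a $G$-structure $K$, where $F=K^G$.
\begin{enumerate}
\item[(a)] $K$ has a free $v$-tuple and $F$ is PAC.
\item[(b)] Every $K$-definable set with one element is contained in $K$.
\item[(c)] Every finite $F$-definable set with more than one element has a non-empty proper $K$-definable subset.
\end{enumerate}
Condition (b) says that $K=\dcl(K)$. It holds when $K$ is existentially closed, because $\dcl(K)$ is an extension of $K$. Given (b), Lemma \ref{lem:fixable} shows that the sets violating (c) are exactly the sets of $F$-conjugates of fixable tuples which lie in $\acl(F)$ but not in $F$. So (c) says that $F$ is algebraically $K$-strongly PAC. By Theorem \ref{thm:main}, conditions (a)--(c) describe the class in question.

Condition (a) is first order by assumption. Conditions (b) and (c) say that for all $L$-formulas $\varphi(x,y)$ and all $n\geqslant2$,
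\begin{align*}
&(\forall a\in K)\ \Big(|\varphi(\FC,a)|=1\ \rightarrow\ (\exists c\in K)\ \ c\in\varphi(\FC,a)\Big),\\
&(\forall a\in F)\ \Big(|\varphi(\FC,a)|=n\ \rightarrow\ \bigvee_{j\leqslant r}(\exists c\in K)\ \ \emptyset\neq\theta_j(\FC,c)\subsetneq\varphi(\FC,a)\Big),
\end{align*}
where $\theta_1,\dots,\theta_r$ come from Lemma \ref{lem:uniform}. By (QE), the parts referring to $\FC$ are quantifier-free conditions on $a$ and $c$. So these are $L_G$-sentences about $K$.

(2) Let $p(v)$ witness (NA). By Lemma \ref{lem:free}, the class in (1) consists of all existentially closed $G$-structures. The theory of $G$-structures is inductive, so the theory of this class is its model companion.
\end{proof}

\section{The assumption (NA) in particular theories}\label{sec:example}

\subsection{Theories where it holds}
In a stable theory, an $\aut(\FC)$-invariant global type is the only non-forking extension of its restriction to $\emptyset$. So (NA) holds as soon as there is a non-realized invariant global type. If there is an infinite $\emptyset$-definable group, we can take the generic type of its connected component. If some sort of $\dcl(\emptyset)$ is infinite, we can take the average type of a non-principal ultrafilter on it. These two cases cover all stable theories of infinite fields, with or without operators, and the theory of compact complex manifolds.

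\subsection{A theory where it fails}
Let $M$ be the disjoint union of the sets $P_n:=\Zz/2^n\Zz$ for $n\geqslant0$. For each $n$, equip $M$ with predicates for $P_n$, for the graph of $x\mapsto x+1$ on $P_n$, and for the graph of the reduction map
\[
\pi_n\colon\bigcup_{m\geqslant n}P_m\longrightarrow P_n.
\]
In this subsection, $T$ is the Morleyization of $\mathrm{Th}(M)^{\mathrm{eq}}$, and $S\succ M$ is the home sort of $\FC$. Note that $M\subseteq\acl(\emptyset)$. Once the points of $M$ are named, the structure on $S$ is given by unary predicates, namely these points and the fibres of the maps $\pi_n$. So $T$ is stable. By construction it satisfies (QE), (FS) and (ST$+$). It also satisfies the condition (FS$+$) of \cite{HK}, which asks that codes be given by $\emptyset$-definable functions.

A point $x\in S\setminus M$ has a \emph{colour} $(\pi_n(x))_n$ in the group $\Zz_2$ of $2$-adic integers, and each colour is taken by unboundedly many points. Every colour-preserving permutation of $S\setminus M$ gives an automorphism of $\FC$ over $M$. An arbitrary automorphism $\gamma$ translates all the $P_n$ by some $t(\gamma)\in\Zz_2$ and adds $t(\gamma)$ to all colours. Every element of $\Zz_2$ occurs as some $t(\gamma)$.

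For each tuple $e\in\FC$ there is a least finite set $\supp(e)\subseteq S\setminus M$ such that $e\in\dcl(M\cup\supp(e))$. Indeed, suppose that finite sets $A$ and $B$ both have this property. If $x,y\notin A\cap B$ have the same colour, then $(x\,y)=(x\,w)(y\,w)(x\,w)$ for a new point $w$ of that colour. Each factor fixes $A$ or $B$ pointwise, so $(x\,y)$ fixes $e$. Any automorphism over $M\cup(A\cap B)$ agrees on $A$ with a product of such transpositions, so $A\cap B$ has the property too. By minimality, an automorphism fixing $e$ preserves $\supp(e)$. In particular $\supp(e)\subseteq\acl(e)$.

Put $F_i:=\dcl(P_i)$. These sets form an increasing chain with union $\dcl(M)$.

\begin{lemma}\label{lem:Fi}
\begin{enumerate}
\item If $t(\gamma)$ has valuation $i<\infty$, then the set of fixed points of $\gamma$ is $F_i$.
\item Every definably closed set which does not contain $M$ is one of the $F_i$.
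\item Every stationary type over $F_i$ is realized in $F_i$. So $F_i$ is PAC, and \textup{(NA)} fails since $F_0=\dcl(\emptyset)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Clearly $\gamma$ fixes $F_i$. If $\gamma e=e$, then the finite set of colours occurring in $\supp(e)$ is invariant under adding $t(\gamma)$, so it is empty. Thus $e\in F_n$ for some $n$. Every automorphism over $P_i$ agrees on $P_n$ with a power of $\gamma$, so it fixes $e$.

(2) Given such a set $F$, choose $\gamma\in\aut(\FC/F)$ with $t(\gamma)$ of least valuation $i<\infty$. Then $P_i\subseteq F$, and $F\subseteq F_i$ by (1).

(3) Let $\tp(e/F_i)$ be stationary and $t(\gamma)=2^i$. Then $e$ and $\gamma e$ have the same type over $M$, so $\delta\gamma e=e$ for some $\delta\in\aut(\FC/M)$. Now apply (1) to $\delta\gamma$.
\end{proof}

\begin{prop}
For $G=\Zz/2\Zz\times\Zz/2\Zz$, the theory of $G$-structures has no model companion.
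\end{prop}

\begin{proof}
Let $\alpha,\beta$ generate $G$. Make $K_i:=F_{i+1}$ a $G$-structure by letting $\alpha$ translate by $2^i$ and letting $\beta$ act trivially. On any extension $K'$ of $K_i$, the map $\alpha$ is induced by an automorphism $\gamma$ with $t(\gamma)$ of valuation $i$. As $\gamma^2$ fixes $K'$ pointwise, Lemma \ref{lem:Fi}(1) gives $K'=K_i$. Hence $K_i$ is existentially closed.

Suppose that a model companion exists. We have $P_n\subseteq K_i^G$ for $n\leqslant i$. So compactness gives an existentially closed $K$ with $M\subseteq K^G$ on which $\beta$ acts trivially. The type over $M$ of a point of $S\setminus M$ is non-algebraic and stationary. By Lemma \ref{lem:free}, $K$ has a free tuple, a contradiction.
\end{proof}

To see that this contradicts \cite[Theorem 3.23]{HK}, it remains to prove the following.

\begin{prop}
PAC is a first order property in $T$.
\end{prop}

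\begin{proof}
For $a\in S^m$ and $u\in P_n^k$, let $D(a,u)$ be the set of all $b\in S^k$ such that $\pi_n(b)=u$ and the entries of $b$ are distinct and do not occur in $a$. A subgroup $H$ of $\mathrm{Sym}(m)\times\mathrm{Sym}(k)$ acts on $S^m$, $S^k$ and $S^m\times S^k$ by permuting coordinates. Consider this condition on a definably closed set $F$.
\begin{enumerate}
\item[$(*)$] For all $m,k,n$ with $P_{m+k+n}\subseteq F$ and all $H$, $a$, $u$ as above: if $Ha$ is $F$-definable and $H$ fixes $u$, then $H(a,b)$ is $F$-definable for some $b\in D(a,u)$.
\end{enumerate}
The $H$-orbits are elements of imaginary sorts, and they are $F$-definable exactly when they lie in $F$. When $H$ fixes $u$, the set
\[
E:=\{H(a,b)\mid b\in D(a,u)\}
\]
is uniformly definable from $Ha$ and $u$, and $(*)$ asks that it meet $F$. By (QE), $(*)$ is therefore expressed by a set of sentences about $F$. So is being definably closed, as in the proof of Theorem \ref{thm:mc}. We show that $F$ is PAC if and only if it satisfies $(*)$.

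\smallskip
\noindent\textbf{Case 1:} $M\not\subseteq F$. By Lemma \ref{lem:Fi}, $F=F_i$ is PAC, so we have to verify $(*)$, where now $i\geqslant m+k+n$. Take $\gamma$ with $t(\gamma)=2^i$. Then $\gamma a=ha$ for some $h\in H$. The $\gamma$-orbit of $a$ is finite, so $a\in M$ and the length of this orbit is a power of $2$. Choose $N$ congruent to $1$ modulo this length and divisible by the odd part of the order of $h$. Replacing $h$ by $h^N$, we may assume that the order of $h$ is a power of $2$.

For each $j\geqslant 0$, every fibre of $\pi_n$ in $P_{i+j}$ consists of $2^{i-n}\geqslant m+k$ cycles of $\gamma$ of length $2^j$. So to each cycle of $h$ on $\{1,\dots,k\}$ we can assign its own cycle of $\gamma$ of the same length, which avoids $a$ and lies in the fibre prescribed by $u$. This gives $b\in D(a,u)$ with $\gamma b=hb$. Then $\gamma$ fixes $H(a,b)$, which lies in $F_i$ by Lemma \ref{lem:Fi}(1).

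\smallskip
\noindent\textbf{Case 2:} $M\subseteq F$. Suppose that $F$ is PAC, and let $H,a,u$ be as in $(*)$. Choose $b\in D(a,u)$ with all entries outside $\acl(F)$ and with tuple of colours fixed by $H$. Put $e:=H(a,b)$. If $\gamma\in\aut(\FC/F)$, then $\gamma a=ha$ for some $h\in H$, and some colour-preserving permutation $\delta$ of $S\setminus\acl(F)$ takes $\gamma b$ to $hb$. Then $\delta\gamma e=e$. Moreover $\delta$ fixes $\acl(F)$ pointwise, since $\acl(F)$ contains the supports of its elements. So all $F$-conjugates of $e$ have the same type over $\acl(F)$, and $\tp(e/F)$ is stationary. As $e$ lies in the $F$-definable set $E$, this set meets $F$.

Conversely, assume $(*)$. Let $\tp(e/F)$ be stationary and $\varphi\in\tp(e/F)$. Let $b$ enumerate $\supp(e)\setminus\acl(F)$. Let $a$ enumerate a finite $F$-definable subset of $S$ containing the rest of $\supp(e)$ and the supports of the parameters of $\varphi$. Then $e=f(a,b)$ for an $M$-definable function $f$. The group $\aut(\FC/Fe)$ permutes the entries of $a$ and those of $b$, so the orbit of $(a,b)$ under this group has the form $H(a,b)$. The group $H$ fixes the tuple of colours of $b$. By stationarity and \eqref{sym}, $Ha$ is the set of all $F$-conjugates of $a$, so it is $F$-definable.

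The statement ``$f$ is constant on $H(a,y)$ and its value satisfies $\varphi$'' is a formula over $Ma$ which holds of $b$. The sets $D(a,\pi_n(b))$ decrease with $n$, and their intersection is the set of realizations of $\tp(b/Ma)$. By compactness, the formula holds throughout one of them. By $(*)$, it holds of some $b'$ for which $H(a,b')$ is $F$-definable. Then $f(a,b')$ lies in $F$ and satisfies $\varphi$.
\end{proof}

\subsection{A question}
The example has infinitely many sorts, as the set-up of \cite[Section 2.1]{HK} allows. If $T$ is one-sorted, an action is faithful exactly when it has a free tuple of length $|G|$. In that case Theorem \ref{thm:mc}(1) gives a model companion for the theory of \emph{faithful} actions without assuming (NA). We do not know the answer to the following.

\begin{question}
Can (NA) be omitted from Theorem \ref{thm:mc}(2) when $T$ is one-sorted?
\end{question}

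\end{document}
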